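\documentclass[12pt,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Nonlocal Gravity: Mass Formula and Nonexistence of Weakly Gravitating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mashhoon found that the de Sitter solution of general relativity, with its conformally flat tetrad, does not satisfy the field equation of nonlocal gravity (NLG). We establish nonexistence results that require no special metric or tetrad. An exact mass formula implies that no regular, stationary, asymptotically flat solution of Einstein's equation with nonzero mass solves NLG, for any stationary and asymptotically inertial tetrad. Our main result is that, in weak fields, correcting the metric does not help: the linearized NLG field of an isolated body is not the limit of exact solutions with conserved matter. The obstruction is an explicit integral of definite sign. It is independent of the Lorentz degrees of freedom of the tetrad and of how the kernel is extended to curved spacetime. We also show, without approximation and for every kernel, that static isotropic tetrads with spherical symmetry obey a Kepler law in empty space.
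\end{abstract}

\maketitle

\section{Introduction}

In general relativity (GR), the contracted Bianchi identity ties the motion of matter to the gravitational field. Every solution of ${}^0G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu}$ satisfies
\begin{equation}\label{I1}
{}^0\nabla_\nu T_\mu{}^\nu=0\,.
\end{equation}
We call matter \emph{conserved} if it obeys this equation. Any matter with a covariant action that couples only to the metric is conserved by virtue of its own equations of motion. For dust, Equation~\eqref{I1} gives the geodesic law, and in empty space it holds trivially. We follow the conventions of Ref.~\cite{M22}: the signature is $+2$, $c=1$, $\kappa=8\pi G$, Latin indices are spatial, hats mark tetrad indices and a left superscript ``0'' refers to the Levi-Civita connection.

The nonlocal gravity (NLG) of Hehl and Mashhoon~\cite{HM1,HM2,Book} starts from the teleparallel form of Einstein's equation and gives its constitutive relation a memory of the past. In the linear approximation~\cite{M14}, the memory acts as an effective dark matter, which has been fitted to the rotation curves of galaxies~\cite{RM}.

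Much less is known about the full theory. Conformally flat spacetimes were examined in Ref.~\cite{BM}, and a simpler constitutive relation was proposed in Ref.~\cite{POH}. Using that relation, Mashhoon~\cite{M22} showed that the de Sitter solution of GR, with one particular tetrad, solves NLG only if an integral $\mathcal I$ of the kernel vanishes, and he argued from the Minkowski limit that $\mathcal I\neq0$. Later work has concentrated on the local limit of NLG, where the kernel is a delta function multiplied by a susceptibility $S(x)$~\cite{TBM,MTBM}. In that limit, Schwarzschild spacetime is a solution if $S$ is constant~\cite{MTBM}. To our knowledge, it has not been decided whether the linearized fields used in astrophysics approximate any exact solutions.

Electrodynamics suggests where a difficulty may lie. In a medium, the divergence of Minkowski's energy-momentum tensor contains, besides the Lorentz force, a force determined by the constitutive law~\cite{HO}. Itin, Hehl and Obukhov~\cite{IHO} wrote down its teleparallel counterpart. In electrodynamics this force acts on the medium. In gravitation there is no medium, so it must act on matter or else vanish.

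The purpose of this paper is to extend the nonexistence result of Ref.~\cite{M22} in two steps. In Section~III, an exact mass formula recovers the condition $\mathcal I=0$ and excludes the stationary stars of GR, whatever their shape, rotation or compactness. In Section~IV, the metric is no longer required to solve Einstein's equation. We compute the virial of the constitutive force and find that it cannot vanish for a weakly gravitating body. Section~V contains an exact result on rotation curves. The use of a divergence identity to obstruct a linear solution at second order is familiar from other settings~\cite{FM,Wald}, and the use of a dilation to prove nonexistence is in the spirit of Derrick's argument~\cite{Derrick}.

\section{Field Equation of NLG}

The fundamental tetrad $e_\mu{}^{\hat\alpha}$ defines the Weitzenb\"ock connection $\Gamma^\sigma_{\mu\nu}=e^\sigma{}_{\hat\alpha}\partial_\mu e_\nu{}^{\hat\alpha}$, the torsion $C_{\mu\nu}{}^{\hat\alpha}=\partial_\mu e_\nu{}^{\hat\alpha}-\partial_\nu e_\mu{}^{\hat\alpha}$ and the contorsion $K_{\mu\nu}{}^\sigma={}^0\Gamma^\sigma_{\mu\nu}-\Gamma^\sigma_{\mu\nu}$. With $C_\mu=C^\alpha{}_{\mu\alpha}$, we have
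\begin{equation}\label{F1}
K_{\mu\nu\rho}=\tfrac12(C_{\mu\rho\nu}+C_{\nu\rho\mu}-C_{\mu\nu\rho})\,,\qquad
\fC_{\mu\nu\rho}:=C_\mu g_{\nu\rho}-C_\nu g_{\mu\rho}+K_{\rho\mu\nu}\,.
\end{equation}
A dot between two tensors denotes their full contraction. For any two torsion tensors,
\begin{equation}\label{F2}
C'\cdot\fC=\tfrac12\,C'\cdot C+C'^{\mu\nu\rho}C_{\rho\nu\mu}-2\,C'^\mu C_\mu=C\cdot\fC'\,.
\end{equation}
Let $T_{\mu\nu}$ be symmetric and put $\bar T_{\mu\nu}=T_{\mu\nu}-\Lambda g_{\mu\nu}/\kappa$. The field equation of NLG is~\cite{M22}
\begin{equation}\label{F3}
\partial_\nu\cH^{\mu\nu}{}_{\hat\alpha}=\sqrt{-g}\,\bar T_{\hat\alpha}{}^\mu+t_{\hat\alpha}{}^\mu\,,
\end{equation}
where
\begin{equation}\label{F4}
\cH_{\mu\nu\rho}=\frac{\sqrt{-g}}{\kappa}(\fC_{\mu\nu\rho}+N_{\mu\nu\rho})\,,\qquad
t_\mu{}^\nu=C_{\mu\rho\sigma}\cH^{\nu\rho\sigma}-\tfrac14\delta_\mu^\nu\,C\cdot\cH\,.
\end{equation}
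For $N=0$, this is Einstein's equation. The constitutive relation of Refs.~\cite{POH,M22} is
\begin{equation}\label{F5}
N_{\hat\mu\hat\nu\hat\rho}(x)=\int\cK(x,x')\,X_{\hat\mu\hat\nu\hat\rho}(x')\sqrt{-g(x')}\,d^4x'\,,
\end{equation}
\begin{equation}\label{F6}
X_{\mu\nu\rho}=\fC_{\mu\nu\rho}+\check p\,(\check C_\mu g_{\nu\rho}-\check C_\nu g_{\mu\rho})\,,\qquad
\check C_\mu=\tfrac1{3!}C^{\alpha\beta\gamma}E_{\alpha\beta\gamma\mu}\,,
\end{equation}
where $\check p\neq0$ is a constant and $E_{\alpha\beta\gamma\delta}$ is the Levi-Civita tensor. All solutions are taken to be smooth.

\subsection{Balance Law}

For any $N_{\mu\nu\rho}=-N_{\nu\mu\rho}$, Equation~\eqref{F3} implies
\begin{equation}\label{F7}
4\kappa\,{}^0\nabla_\nu T_\mu{}^\nu=C\cdot\partial_\mu N-N\cdot\partial_\mu C\,,
\end{equation}
where the derivatives act on tetrad components. This is the form that the balance law of Ref.~\cite{IHO} takes in NLG; it is derived in Appendix~A. Wherever matter is absent or conserved, the right-hand side must vanish. These four conditions are quadratic in the field, so the linear approximation does not detect them.

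\subsection{Minkowski Kernel}

In Minkowski spacetime, Equation~\eqref{F5} is a convolution with a kernel $\cK_M$. As is customary in linearized NLG~\cite{Book,M14}, we take $\cK_M$ to be integrable, with an integrable reciprocal $\cR_M$,
\begin{equation}\label{F8}
(\delta+\cK_M)*(\delta+\cR_M)=\delta\,.
\end{equation}
We assume that $|\cR_M|$ has finite spatial moments of all orders and that
\begin{equation}\label{F9}
q(r):=\int\cR_M(t,\bx)\,dt\,,\qquad r=|\bx|\,,
\end{equation}
is spherically symmetric, nonnegative and nonzero. The reciprocal kernels of Ref.~\cite{M22} have these properties. They are $\cR_M=\nu_0\,e^{-\nu_0(t-r)}\Theta(t-r)\,q(r)$, where $q$ is
\begin{equation}\label{F10}
q_1=\frac{1+\mu_0(a_0+r)}{4\pi\ell_0\,r\,(a_0+r)}\,e^{-\mu_0r}\qquad\text{or}\qquad q_2=\frac{r}{a_0+r}\,q_1
\end{equation}
and all the constants are positive. Integrating Equation~\eqref{F8}, we get
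\begin{equation}\label{F11}
\hat\chi(0):=\int\cK_M\,d^4x=-\frac{\bar q}{1+\bar q}\in(-1,0)\,,\qquad \bar q:=\int q\,d^3x\,.
\end{equation}

We write $u=O_k(r^{-n})$ if the spacetime derivatives of $u$ of order $j\le k$ are bounded by a constant times $(1+r)^{-n-j}$, uniformly in $t$. Convolution with $\cK_M$ preserves these bounds. Indeed, the Fourier transforms obey $\partial\hat\cK_M=-(1+\hat\cK_M)^2\,\partial\hat\cR_M$, where $\partial$ is a derivative in the spatial wave vector. By induction, all such derivatives of $\hat\cK_M$ are transforms of integrable functions, so $|\cK_M|$ has finite spatial moments. The claim then follows from $(1+|\bx-\by|)^{-1}\le(1+|\by|)/(1+|\bx|)$.

\section{Are Stationary Solutions of GR Solutions of NLG?}

Suppose that the tetrad and $N$ are independent of $x^0$. Multiplying Equation~\eqref{F3} by $e_\sigma{}^{\hat\alpha}$ gives
\begin{equation}\label{S1}
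\partial_\nu\cH^{\mu\nu}{}_\sigma=\cH^{\mu\nu}{}_{\hat\alpha}\,\partial_\nu e_\sigma{}^{\hat\alpha}+\sqrt{-g}\,\bar T_\sigma{}^\mu+t_\sigma{}^\mu\,.
\end{equation}
Here $\partial_\nu e_0{}^{\hat\alpha}=-C_{0\nu}{}^{\hat\alpha}$ and $t_\mu{}^\mu=0$. The $\mu=\sigma=0$ component and the trace are therefore
\begin{equation}\label{S2}
\partial_i\cH^{0i}{}_0=\sqrt{-g}\,\bar T_0{}^0-\tfrac14\,C\cdot\cH\,,\qquad
\partial_i\cH^{\mu i}{}_\mu=\sqrt{-g}\,\bar T_\mu{}^\mu-\tfrac12\,C\cdot\cH\,.
\end{equation}
Eliminating $C\cdot\cH$, we obtain an exact Gauss law,
\begin{equation}\label{S3}
\partial_i(\cH^{i0}{}_0-\cH^{ij}{}_j)=\sqrt{-g}\,(\bar T_j{}^j-\bar T_0{}^0)\,.
\end{equation}
For a tensor $Y_{\mu\nu\rho}$ and a coordinate sphere of radius $r$, define
\begin{equation}\label{S4}
\mathbb F_r[Y]:=\frac1\kappa\oint\sqrt{-g}\,(Y^{i0}{}_0-Y^{ij}{}_j)\,dS_i\,.
\end{equation}
Since $\fC^{i\nu}{}_\nu=2C^i$ and $\Gamma^\sigma_{0\nu}=0$, we have $\fC^{i0}{}_0-\fC^{ij}{}_j=2K_0{}^{i0}=2\,{}^0\nabla^i\xi^0$, where $\xi=\partial_0$. Thus $\mathbb F_r[\fC]$ is the Komar mass~\cite{Komar}, for every stationary tetrad.

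If the metric also solves Einstein's equation with the same $\bar T_{\mu\nu}$, then Equation~\eqref{S3} holds with $N=0$ as well. In that case $\mathbb F_r[N]$ is independent of $r$.

\subsection{Schwarzschild--de Sitter Spacetime}

Let $\lambda^2=\Lambda/3>0$ and consider the tetrad
\begin{equation}\label{S5}
e^{\hat0}=dt\,,\qquad e^{\hat i}=dx^i-u^i\,dt\,,\qquad u^i=\Big(\lambda^2+\frac{2GM}{r^3}\Big)^{1/2}x^i\,,
\end{equation}
for which $\check C_\mu=0$. For $M=0$, the substitution $\bx=e^{\lambda t}\,\mathbf X$ turns it into the de Sitter tetrad of Ref.~\cite{M22}. The tetrad components of the torsion are then constant and $N=\mathcal I\,\fC$, where $\mathcal I=\int\cK_{dS}\sqrt{-g}\,d^4x'$. For $M\neq0$, they tend to the same constants as $r\to\infty$.

Assume correspondingly that $N$ is stationary and that the tetrad components of $N-\mathcal I\,\fC$ tend to zero. In terms of tetrad components, the integrand of Equation~\eqref{S4} is at most linear in $u^i$. Moreover, $\mathbb F_r[\fC]=M-\lambda^2r^3/G$. Hence
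\begin{equation}\label{S6}
\mathbb F_r[N]=-\mathcal I\,\lambda^2r^3/G+o(r^3)\,,
\end{equation}
which can be constant only if $\mathcal I=0$. The necessary condition of Ref.~\cite{M22} thus extends to every value of $M$.

\subsection{Asymptotically Flat Spacetimes}

Now let $\Lambda=0$. Consider a stationary tetrad on $\mathbb R^4$ with $e_\mu{}^{\hat\alpha}-\delta_\mu^\alpha=O_2(r^{-1})$, and matter of compact spatial support. The field need not be weak. We assume that the kernel is invariant under time translations, that $\int\cK\sqrt{-g}\,d^4x'\to\hat\chi(0)$ as $r\to\infty$, and that $\int|\cK|\,(1+|\bx-\bx'|)^3\sqrt{-g}\,d^4x'$ is bounded.

\begin{theorem}
If such a tetrad solves NLG, its total Komar mass $M$ satisfies
\begin{equation}\label{S7}
[1+\hat\chi(0)]\,M=M_T:=\int(T_j{}^j-T_0{}^0)\sqrt{-g}\,d^3x\,.
\end{equation}
If $M\neq0$, its metric does not solve Einstein's equation with the same source.
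\end{theorem}

To prove this, note that $X=O_1(r^{-2})$. We split the integral in Equation~\eqref{F5} at $|\bx-\bx'|=r/2$. In the inner region, $|X(x')-X(x)|\le{\rm const}\,|\bx-\bx'|\,r^{-3}$. In the outer region, $X$ is bounded and the integral of $|\cK|$ is $O(r^{-3})$. Therefore $N=\hat\chi(0)X+o(r^{-2})$.

The part of $X$ proportional to $\check p$ contributes $-\check p\sqrt{-g}\,\check C^i$ to the integrand of Equation~\eqref{S4}. Up to $O(r^{-3})$, this is a multiple of $\partial_j(\epsilon^{ij\mu\nu}e_{\mu\hat\nu})$, where $\epsilon$ is the alternating symbol. That vector is a curl and has no flux. Hence $\mathbb F_r[\fC+N]=[1+\hat\chi(0)]\,\mathbb F_r[\fC]+o(1)$, and Equation~\eqref{S7} follows from Equation~\eqref{S3}. For a solution of GR, the same Gauss law gives Tolman's formula $M=M_T$~\cite{Tolman}. Since $\hat\chi(0)\neq0$, the two formulas are compatible only if $M=0$. This completes the proof.

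\section{Is the Newtonian Regime a Limit of NLG?}

Theorem~1 leaves open the possibility that NLG has stars of its own, heavier than $M_T$ by the factor $1+\bar q$. This is what the linear theory predicts. We now show that the prediction cannot be continued to second order.

By a \emph{weak-field family} we mean a sequence of solutions $(e_\epsilon,N_\epsilon,T_\epsilon)$ of Equation~\eqref{F3} with $\Lambda=0$ such that, as $\epsilon\to0$,
\begin{equation}\label{W1}
\frac{(e_\epsilon)_\mu{}^{\hat\alpha}-\delta_\mu^\alpha}{\epsilon}\to\psi^\alpha{}_\mu\,,\qquad
\frac{N_\epsilon}{\epsilon}\to\cK_M*X[\psi]\,,\qquad
\frac{T_\epsilon}{\epsilon}\to\tau
\end{equation}
in $C^2$, $C^1$ and $C^0$, respectively, on compact subsets of $\mathbb R^4$. Square brackets denote linearized quantities; for instance, $C_{\mu\nu\rho}[\psi]=\partial_\mu\psi_{\rho\nu}-\partial_\nu\psi_{\rho\mu}$. We require $\psi$ to be smooth with $\psi=O_3(r^{-1})$, and $\tau$ to be smooth, time independent and of compact spatial support.

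The second limit says that the full constitutive relation has the usual linearization, as demanded in Ref.~\cite{M22}. Nothing else is assumed about the kernel in curved spacetime. In particular, the definition applies equally to the older relation based on the world function~\cite{Book}. The exact solutions need not have any symmetry, and all 16 components of $\psi$ may depend on time. A Newtonian system of fixed size has density $O(\epsilon)$, velocities $O(\epsilon^{1/2})$ and stresses $O(\epsilon^2)$. Even if it is not in equilibrium, it therefore corresponds to $\tau_{\mu\nu}=\rho(\bx)\,\delta^0_\mu\delta^0_\nu$.

In the rest of this section, $C=C[\psi]$ and $N=\cK_M*X[\psi]$. By Equation~\eqref{F7}, the following limit exists locally uniformly:
\begin{equation}\label{W2}
f_\mu:=\lim_{\epsilon\to0}\epsilon^{-2}\,{}^0\nabla_\nu(T_\epsilon)_\mu{}^\nu=\frac1{4\kappa}\,(C\cdot\partial_\mu N-N\cdot\partial_\mu C)\,.
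\end{equation}
We put $S_{\mu\nu}=\tau_{\mu\nu}-\frac12\eta_{\mu\nu}\tau^\sigma{}_\sigma$ and define
\begin{equation}\label{W3}
w(r):=4\pi\int_r^\infty s\,q(s)\,ds\,,\qquad
\langle u\rangle:=\lim_{L\to\infty}\frac1{2L}\int_{-L}^{L}dt\int u\,d^3x\,.
\end{equation}

\begin{theorem}
For every weak-field family,
\begin{equation}\label{W4}
\langle x^if_i\rangle=-G\iint w(|\bx-\by|)\,S_{\mu\nu}(\bx)\,\tau^{\mu\nu}(\by)\,d^3x\,d^3y\,.
\end{equation}
The right-hand side is strictly negative if $\rho:=\tau_{00}$ is not identically zero and
\begin{equation}\label{W5}
(\tau_{0i}\tau_{0i})^{1/2}\le\rho/4\,,\qquad(\tau_{ij}\tau_{ij})^{1/2}\le\rho/8\,.
\end{equation}
No such source, and in particular no Newtonian body, belongs to a weak-field family with conserved matter.
\end{theorem}

The proof occupies the next two subsections and Appendix~B.

\subsection{General Linear Solution}

We use the fact that a solution of $\Box u=0$ with $u=O_1(r^{-2})$ vanishes. Indeed, Kirchhoff's formula gives $u(t,\bx)$ in terms of the means of $u$ and $s\,\partial u$ over a sphere of radius $s$ at time $t-s$, and these tend to zero as $s\to\infty$.

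At linear order, $\partial_\sigma\fC_\mu{}^\sigma{}_\nu={}^0G_{\mu\nu}$ and $\partial^\mu\check C_\mu=0$~\cite{M14}. The limit of Equation~\eqref{F3} is therefore
\begin{equation}\label{W6}
{}^0G_{\mu\nu}+\cK_M*{}^0G_{\mu\nu}+\check p\,\partial_\nu Z_\mu=\kappa\,\tau_{\mu\nu}\,,\qquad Z_\mu:=\cK_M*\check C_\mu\,.
\end{equation}
Its antisymmetric part is $\partial_{[\nu}Z_{\mu]}=0$. Together with $\partial^\mu Z_\mu=0$, this gives $\Box Z_\mu=0$ and hence $Z_\mu=0$. Using Equation~\eqref{F8}, we find
\begin{equation}\label{W7}
N=\cK_M*\fC[\psi]\,,\qquad{}^0G^{\mu\nu}=\kappa\,(\tau^{\mu\nu}+\tau_D^{\mu\nu})\,,\qquad\partial_\sigma N^{\mu\sigma\nu}=-\kappa\,\tau_D^{\mu\nu}\,.
\end{equation}
A subscript $D$ denotes spatial convolution with $q$. Thus $\tau_D=q*\tau$ is the effective dark matter, and it decreases rapidly together with all its derivatives. The source $\tau+\tau_D$ is divergence free by the linearized Bianchi identity. The symmetric field
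\begin{equation}\label{W8}
\psi^\circ_{\mu\nu}:=2G\,U*(S+S_D)_{\mu\nu}=O_3(r^{-1})\,,\qquad U:=1/r\,,
\end{equation}
is therefore in harmonic gauge and has the same Einstein tensor as $\psi$.

The linearized Riemann tensor of $\psi-\psi^\circ$ is then Ricci free. It obeys the wave equation, and so it vanishes. This tensor is the curl, in the index $\mu$, of
\begin{equation}\label{W9}
K_{\mu\nu\rho}[\varphi]=\partial_\mu\varphi_{[\nu\rho]}+\partial_\nu\varphi_{(\mu\rho)}-\partial_\rho\varphi_{(\mu\nu)}
\end{equation}
for $\varphi=\psi-\psi^\circ$. Consequently, $K_{\mu\nu\rho}[\psi-\psi^\circ]=\partial_\mu\omega_{\nu\rho}=K_{\mu\nu\rho}[\omega]$ for some antisymmetric $\omega$. Since $\partial\omega=O_2(r^{-2})$, $\omega$ has a limit at spatial infinity that is independent of direction and of time. Subtracting this constant, we have $\omega=O_3(r^{-1})$.

The contorsion determines the torsion, and $f_\mu$ depends only on the torsion. We may therefore assume that
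\begin{equation}\label{W10}
\psi=\psi^\circ+\omega\,.
\end{equation}
The field $\omega$ describes local boosts and rotations of the fundamental observers. It contributes to $f_\mu$ pointwise, but we shall see that it drops out of the virial.

\subsection{Virial of the Constitutive Force}

We write $u\simeq u'$ if $\langle u-u'\rangle=0$. If $J^\mu=O_1(r^{-3})$, then $\partial_\mu J^\mu\simeq0$. To see this, restrict the spatial integral to a ball of radius $R$. The omitted part and the surface term are $O(1/R)$, uniformly in $t$, and the remainder is the time derivative of a bounded function.

Let $\mathcal D=x^i\partial_i$. Discarding $\partial_i(x^i\,C\cdot N)$, we get from Equation~\eqref{W2}
\begin{equation}\label{W11}
4\kappa\,x^if_i\simeq-N\cdot(3C+2\mathcal DC)\,.
\end{equation}
The commutation rule $\mathcal D\partial_\mu=\partial_\mu\mathcal D-\partial_\mu+\delta^0_\mu\partial_0$ gives
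\begin{equation}\label{W12}
N\cdot(3C+2\mathcal DC)=N\cdot C[\psi+2\mathcal D\psi]+4\,N^{0\nu\rho}\,\partial_0\omega_{\rho\nu}\,.
\end{equation}
The last term is absent for stationary tetrads. In Appendix~B, we show that its average vanishes in general. For any $\varphi=O_1(r^{-1})$, Equation~\eqref{W7} implies
\begin{equation}\label{W13}
N\cdot C[\varphi]=2N^{\mu\nu\rho}\partial_\mu\varphi_{\rho\nu}\simeq-2\kappa\,\tau_D^{\nu\rho}\varphi_{\rho\nu}\,.
\end{equation}
Since $\tau_D$ is symmetric, $\omega$ does not contribute. Thus
\begin{equation}\label{W14}
\langle x^if_i\rangle=G\,\mathbb B\big(\tau_D^{\mu\nu},(S+S_D)_{\mu\nu}\big)\,,\qquad
\mathbb B(a,b):=\int a\,(1+2\mathcal D)(U*b)\,d^3x\,.
\end{equation}
Because $\mathcal DU=-U$, this bilinear form is antisymmetric:
\begin{equation}\label{W15}
\mathbb B(a,b)=\iint a(\bx)\,b(\by)\,(\bx+\by)\cdot(\nabla U)(\bx-\by)\,d^3x\,d^3y=-\mathbb B(b,a)\,.
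\end{equation}
The term in Equation~\eqref{W14} that is quadratic in $\tau_D$ therefore vanishes. With $U_D=q*U$, the other term becomes
\begin{equation}\label{W16}
-G\,\mathbb B(S_{\mu\nu},\tau_D^{\mu\nu})=-G\iint S_{\mu\nu}(\bx)\,\tau^{\mu\nu}(\by)\,\big[U_D+2\,\bx\cdot\nabla U_D\big]\,d^3x\,d^3y\,,
\end{equation}
where $U_D$ and its gradient are evaluated at $\bx-\by$. The product $S_{\mu\nu}(\bx)\tau^{\mu\nu}(\by)$ is symmetric in $\bx$ and $\by$. We may thus replace $2\bx$ by $\bx-\by$, and the bracket becomes $(rU_D)'$. By Newton's shell theorem,
\begin{equation}\label{W17}
r\,U_D(r)=4\pi\int_0^rs^2q(s)\,ds+4\pi r\int_r^\infty s\,q(s)\,ds\,.
\end{equation}
Hence $(rU_D)'=w$, which proves Equation~\eqref{W4}.

It remains to determine the sign. Let $\sigma=\tau_{ii}$ and let a prime now denote evaluation at $\by$. Then
\begin{equation}\label{W18}
S_{\mu\nu}\tau'^{\mu\nu}=\tfrac12\rho\rho'+\tfrac12(\rho\sigma'+\sigma\rho')-2\tau_{0i}\tau'_{0i}+\tau_{ij}\tau'_{ij}-\tfrac12\sigma\sigma'\,.
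\end{equation}
Conditions~\eqref{W5} give $|\sigma|\le\rho/4$, so this expression is at least
$(\frac12-\frac14-\frac18-\frac1{64}-\frac1{32})\rho\rho'=\frac5{64}\rho\rho'$. The function $w$ is nonnegative, and it is positive near $r=0$. Hence $\langle x^if_i\rangle<0$, whereas conserved matter would have $f_\mu=0$. This completes the proof of Theorem~2.

The obstruction is not small. For a Newtonian body, Equation~\eqref{W4} reads
\begin{equation}\label{W19}
\langle x^if_i\rangle=-\frac G2\iint\rho(\bx)\,\rho(\by)\,w(|\bx-\by|)\,d^3x\,d^3y\,,
\end{equation}
and the virial of ordinary Newtonian gravity is the same integral with $1/r$ in place of $w$. For $q_1$, we have $w\ge e^{-\mu_0r}/\ell_0$. With $\mu_0=0.059~{\rm kpc}^{-1}$ and $\ell_0=3$~kpc~\cite{RM}, the ratio $rw$ exceeds $1.8$ at $r=10$~kpc.

\subsection{Empty Space}

One might accept that matter in NLG is not conserved. Even then, $f_\mu$ must vanish where there is no matter. Consider the usual Newtonian solution, with $\tau_{\mu\nu}=\rho\,\delta^0_\mu\delta^0_\nu$ and $\omega=0$. It has $\psi_{00}=-\Phi$ and $\psi_{ij}=-\Phi\,\delta_{ij}$, where $\Phi=\Phi_N+\Phi_D$, $\Phi_N=-G\,U*\rho$ and $\Phi_D=q*\Phi_N$.

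\begin{theorem}
Let $q(r)>0$ for all $r>0$, as in Equation~\eqref{F10}, and let $\rho\ge0$ have mass $m>0$. No weak-field family in which $T_\epsilon$ vanishes outside a fixed ball tends to this solution, whether or not its matter is conserved.
\end{theorem}

For two fields of this form, with potentials $\Phi$ and $\Psi$, Equations~\eqref{C2} and~\eqref{C3} give $C[\Phi]\cdot\fC[\Psi]=4\nabla\Phi\cdot\nabla\Psi$. Since $\cK_M*\Phi=-\Phi_D$, Equation~\eqref{W2} becomes
\begin{equation}\label{E1}
\kappa f_i=\partial_j\Phi_D\,\partial_i\partial_j\Phi_N-\partial_j\Phi_N\,\partial_i\partial_j\Phi_D\,.
\end{equation}
This is unchanged if $\Phi_D$ is replaced by $\Xi:=\Phi_D-\bar q\,\Phi_N$. By Equation~\eqref{W17},
\begin{equation}\label{E2}
\Xi=G\,\rho*\zeta\,,\qquad\zeta(r)=\frac{4\pi}r\int_r^\infty s\,(s-r)\,q(s)\,ds>0\,.
\end{equation}
Thus $\Xi>0$ everywhere, while $\Xi$ and $\nabla\Xi$ decrease faster than any power of $r$.

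Suppose that $f_i=0$ for large $r$. Along a curve with $d\bx/ds=\nabla\Phi_N$, we then have
\begin{equation}\label{E3}
\frac d{ds}\,\partial_i\Xi=(\partial_i\partial_j\Phi_N)\,\partial_j\Xi\,.
\end{equation}
For large $r$, $dr/ds\ge Gm/(2r^2)$ and the operator norm of $\partial_i\partial_j\Phi_N$ is at most $3Gm/r^3$. The curve therefore runs to infinity, and $r^6|\nabla\Xi|$ is nondecreasing along it. Rapid decrease forces $\nabla\Xi=0$ at its starting point, which is any sufficiently distant point. Hence $\Xi=0$ for large $r$. This contradiction proves Theorem~3.

\section{Can a Rotation Curve Be Flat in Empty Space?}

With spherical symmetry, the conflict can be seen in a single exact solution. Take the static tetrad
\begin{equation}\label{K1}
e^{\hat0}=e^{A(r)}dt\,,\qquad e^{\hat i}=e^{B(r)}dx^i\,,
\end{equation}
which was studied in the local limit in Ref.~\cite{MTBM}. Let the kernel be invariant under time translations and rotations, and otherwise arbitrary. As shown in Appendix~C, $\cH$ then has two independent components $P(r)$ and $V(r)$. In an empty shell with $\Lambda=0$, the field equation reduces to
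\begin{equation}\label{K2}
P'+\frac{2P}r=-\frac{2V}r=V'+\frac Vr=\tfrac12A'P+B'V\,.
\end{equation}
The first two equalities do not involve the metric. They give $V=c_2/r^3$ and $P=c_1/r^2+2c_2/r^3$, with constants $c_1$ and $c_2$. By Equation~\eqref{S3}, $4\pi c_1=4\pi r^2(P-2V)$ is the Tolman mass enclosed by the shell. If it is nonzero, we put $r_0=-2c_2/c_1$, and the last equality becomes
\begin{equation}\label{K3}
(r-r_0)\,A'=r_0\,(B'+2/r)\,.
\end{equation}
The speed $v$ on a circular geodesic, as measured by static observers, satisfies $v^2=rA'/(1+rB')$. Substitution gives the following result.

\begin{theorem}
For the tetrad~\eqref{K1} and any such kernel, circular geodesics in an empty shell that encloses nonzero Tolman mass obey
\begin{equation}\label{K4}
r\,v^2=r_0\Big(1+v^2+\frac1{1+rB'}\Big)
\end{equation}
with a constant $r_0$. If $v^2\le\gamma$ and $|rB'|\le\gamma$ in the shell, where $\gamma\le1/2$, then $|rv^2-2r_0|\le3\gamma\,|r_0|$.
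\end{theorem}

For galactic fields, $\gamma\sim10^{-6}$, and Kepler's law holds to that accuracy. By contrast, in linearized NLG the product $rv^2$ around a point mass grows by the factor $1+\bar q$ between small and large radii. This factor is about 12 for the parameters quoted above and $\mu_0a_0\ll1$.

\section{Discussion}

The failure of the de Sitter solution of GR is one case of the Gauss law~\eqref{S3}, which also excludes the stationary stars of GR. Theorem~2 goes further, since it excludes the fields that were meant to replace them.

For a static Newtonian body, the obstruction has a simple interpretation. Conservation of the total current in Equation~\eqref{F3}, together with $t_\mu{}^\mu=0$, requires $\int T_{ii}\,d^3x=-\frac12\int\rho\,\Phi\,d^3x$ at leading order. Conservation of matter requires $\int T_{ii}\,d^3x=\int\rho\,\bx\cdot\nabla\Phi\,d^3x$, which is the continuum form of the virial theorem of Ref.~\cite{M16}. The two expressions agree for the inverse square law. In NLG, the second minus the first is the integral~\eqref{W19}.

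Our results do not exclude strong-field or cosmological solutions, or families in which the boosts and rotations of the tetrad are of larger order than the metric perturbation. Theorems~3 and~4, which do not assume conserved matter, concern the standard static tetrads only. Nor do the results prevent the use of the modified Poisson equation as a phenomenological model. They show that this model, with conserved matter, is not the weak-field limit~\eqref{W1} of Equation~\eqref{F3}. No change in the nonlinear part of the constitutive relation can alter this conclusion. A completion that keeps the linear theory must modify the field equation itself, for instance the current $t_\mu{}^\nu$.

\appendix

\section{Derivation of the Balance Law}

Let $J^\nu{}_{\hat\alpha}=\partial_\rho\cH^{\nu\rho}{}_{\hat\alpha}$, so that $\partial_\nu J^\nu{}_{\hat\alpha}=0$. From $\partial_{[\mu}C_{\nu\rho]}{}^{\hat\alpha}=0$, we have $\cH^{\nu\rho}{}_{\hat\alpha}\,\partial_\nu C_{\mu\rho}{}^{\hat\alpha}=\frac12\cH^{\nu\rho}{}_{\hat\alpha}\,\partial_\mu C_{\nu\rho}{}^{\hat\alpha}$. Hence
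\begin{equation}\label{A1}
\partial_\nu t_\mu{}^\nu=-C_{\mu\nu}{}^{\hat\alpha}J^\nu{}_{\hat\alpha}+W_\mu\,,\qquad
4W_\mu:=\cH^{\nu\rho}{}_{\hat\alpha}\,\partial_\mu C_{\nu\rho}{}^{\hat\alpha}-C_{\nu\rho}{}^{\hat\alpha}\,\partial_\mu\cH^{\nu\rho}{}_{\hat\alpha}\,.
\end{equation}
The field equation reads $e_\mu{}^{\hat\alpha}J^\nu{}_{\hat\alpha}=\sqrt{-g}\,\bar T_\mu{}^\nu+t_\mu{}^\nu$. Its divergence gives
\begin{equation}\label{A2}
\partial_\nu(\sqrt{-g}\,\bar T_\mu{}^\nu)=J^\nu{}_{\hat\alpha}\,\partial_\mu e_\nu{}^{\hat\alpha}-W_\mu
=\Gamma^\sigma_{\mu\nu}(\sqrt{-g}\,\bar T_\sigma{}^\nu+t_\sigma{}^\nu)-W_\mu\,.
\end{equation}
By metric compatibility and the symmetry of $\bar T_{\mu\nu}$, we have $\Gamma^\sigma_{\mu\nu}\bar T_\sigma{}^\nu=\frac12\bar T^{\sigma\nu}\partial_\mu g_{\sigma\nu}$. Therefore,
\begin{equation}\label{A3}
\sqrt{-g}\;{}^0\nabla_\nu T_\mu{}^\nu=\Gamma^\sigma_{\mu\nu}t_\sigma{}^\nu-W_\mu\,.
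\end{equation}
Next we express $W_\mu$ in tetrad components, using $\partial_\mu e_\nu{}^{\hat\alpha}=\Gamma^\sigma_{\mu\nu}e_\sigma{}^{\hat\alpha}$, $\partial_\mu e^\sigma{}_{\hat\alpha}=-\Gamma^\sigma_{\mu\nu}e^\nu{}_{\hat\alpha}$ and $\partial_\mu\ln\sqrt{-g}=\Gamma^\nu_{\mu\nu}$. The connection terms in $4W_\mu$ add up to $4\Gamma^\sigma_{\mu\nu}C_{\sigma\rho\alpha}\cH^{\nu\rho\alpha}-\Gamma^\nu_{\mu\nu}\,C\cdot\cH$, so that
\begin{equation}\label{A4}
W_\mu=\Gamma^\sigma_{\mu\nu}t_\sigma{}^\nu+\frac{\sqrt{-g}}{4\kappa}\big[(\fC+N)\cdot\partial_\mu C-C\cdot\partial_\mu(\fC+N)\big]\,.
\end{equation}
The terms containing $\fC$ cancel by Equation~\eqref{F2}, and Equation~\eqref{F7} follows.

\section{Time-Dependent Boosts and Rotations}

We show that $N_{0\nu\rho}\,\dot\omega^{\rho\nu}\simeq0$, where an overdot denotes $\partial_0$. The part of $N$ generated by $\psi^\circ$ is stationary and contributes a total time derivative. The rest is $\fC[\theta]$ with $\theta=\cK_M*\omega$, where
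\begin{equation}\label{B1}
\fC_{\mu\nu\rho}[\theta]=\partial_\rho\theta_{\mu\nu}+\eta_{\nu\rho}\,\partial^\sigma\theta_{\sigma\mu}-\eta_{\mu\rho}\,\partial^\sigma\theta_{\sigma\nu}\,.
\end{equation}
Let $\beta_{\sigma\nu}=\partial_0\omega_{\sigma\nu}+\partial_\sigma\omega_{\nu0}+\partial_\nu\omega_{0\sigma}$. Its components are multiples of those of $\check C_\mu$, so $Z_\mu=0$ implies $\cK_M*\beta=0$. That is, $\partial_\sigma\theta_{0\nu}-\partial_\nu\theta_{0\sigma}=\dot\theta_{\sigma\nu}$. Integrating by parts, we get
\begin{align}\label{B2}
\fC_{0\nu\rho}[\theta]\,\dot\omega^{\rho\nu}
&=\partial_\rho\theta_{0\nu}\,\dot\omega^{\rho\nu}-\partial_\sigma\theta^{\sigma\nu}\,\dot\omega_{0\nu}\nonumber\\
&\simeq\tfrac12\,\dot\theta\cdot\dot\omega+\tfrac12\,\theta\cdot(\ddot\omega-\dot\beta)
\simeq\tfrac12\,(\cK_M*\dot\omega)\cdot\beta\,.
\end{align}

Put $\cK_M^\dagger(x)=\cK_M(-x)$. For functions $a,b=O_0(r^{-2})$, which are square integrable over space uniformly in $t$, we have
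\begin{equation}\label{B3}
(\cK_M*a)\,b\simeq a\,(\cK_M^\dagger*b)\,.
\end{equation}
Indeed, the two averages over $[-L,L]$ differ by at most a constant times $\int|\cK_M(y)|\min(2,|y^0|/L)\,d^4y$, which tends to zero. Now let $b$ be a component of $\beta$ and put $b^\dagger=\cK_M^\dagger*b$. Convolutions commute, so $\cK_M*b^\dagger=0$. Equation~\eqref{B3} with $a=b^\dagger$ then gives $\langle(b^\dagger)^2\rangle=0$. By Equation~\eqref{B3} and the Cauchy--Schwarz inequality, the last expression in Equation~\eqref{B2} has zero average.

\section{Static Isotropic Tetrads}

Consider the tetrad~\eqref{K1}, at first with arbitrary functions $A(\bx)$ and $B(\bx)$. With $A_i=\partial_iA$ and $B_i=\partial_iB$,
\begin{equation}\label{C1}
C_{i0}{}^0=A_i\,,\qquad C_{ij}{}^k=B_i\delta_j^k-B_j\delta_i^k\,,\qquad\check C_\mu=0\,,
\end{equation}
\begin{equation}\label{C2}
\fC_{i0}{}^0=-2B_i\,,\qquad\fC_{ij}{}^k=-(A_i+B_i)\,\delta_j^k+(A_j+B_j)\,\delta_i^k\,.
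\end{equation}
Components with an odd number of time indices vanish. Equation~\eqref{F5} averages each tetrad component separately and hence preserves this algebraic form. For a stationary kernel, we can thus write
\begin{equation}\label{C3}
\cH^{i0}{}_0=P^i\,,\qquad\cH^{ij}{}_k=V^i\delta^j_k-V^j\delta^i_k\,,\qquad C\cdot\cH=2A_iP^i+4B_iV^i\,.
\end{equation}
It follows that
\begin{equation}\label{C4}
t_0{}^0=\tfrac12A_jP^j-B_jV^j\,,\qquad t_k{}^i=A_kP^i+B_kV^i-\tfrac12\delta^i_k\,A_jP^j\,.
\end{equation}
The nontrivial components of Equation~\eqref{S1} are then
\begin{equation}\label{C5}
-\partial_jP^j+\Sigma=\sqrt{-g}\,\bar T_0{}^0\,,
\end{equation}
\begin{equation}\label{C6}
\partial_kV^i-A_kP^i-2B_kV^i+\delta^i_k\,(\Sigma-\partial_jV^j)=\sqrt{-g}\,\bar T_k{}^i\,,
\end{equation}
where $\Sigma=\frac12A_jP^j+B_jV^j$. With spherical symmetry, $P^i=Px^i/r$ and $V^i=Vx^i/r$. The radial and tangential parts of the left-hand side of Equation~\eqref{C6} are $-2V/r-\Sigma$ and $\Sigma-V'-V/r$, respectively. Setting $\bar T_{\mu\nu}=0$ gives Equation~\eqref{K2}. As a check, the Schwarzschild metric in isotropic coordinates satisfies Equation~\eqref{K3} with $r_0=GM/2$.

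\end{document}
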